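\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\wtt}[1]{\widetilde{\widetilde{#1}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\allowdisplaybreaks

\title{Rational Solutions to the ABS List:\\ Interpolation of Arbitrary Regular Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rational solutions built from the Adler--Moser $\tau$ function give every regular solution, on every finite rectangle, of the lattice potential modified Korteweg--de Vries (lpmKdV) equation and of H1, H2, H3($\delta$), Q1($\delta$) and Q2 in the Adler--Bobenko--Suris list. On a rectangle with side lengths adding up to $M$, each regular solution is matched by exactly $2^M$ rational solutions of the generically minimal order, counted with multiplicity (H2 has one more datum and the number is $2^{M+1}$). At about twice this order an explicit interpolant exists over the field of the data. A positive solution of the lpmKdV equation has a unique interpolant in the positive family.
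\end{abstract}

\section{Introduction}

Consistency around the cube is now a standard criterion of integrability for quadrilateral lattice equations \cite{BS,HJN,Nij}. It led to the classification of Adler, Bobenko and Suris (ABS) \cite{ABS}, and it supplies each equation of their list with a Lax pair and with B\"acklund transformations (BTs). Soliton solutions are known for the whole list \cite{AN,HZ,NAH}.

Rational solutions were found for H3($\delta$) and Q1($\delta$) in \cite{SZ} and for H1 in \cite{FZS}. D.~Zhang and D.-J.~Zhang \cite{ZZ} then used a chain of BTs to express rational solutions of the lpmKdV equation, H1, H2, H3($\delta$) and Q1($\delta$) through one $\tau$ function $f_N$. They treated Q2 as well, up to one undetermined term. The function $f_N$ is the Adler--Moser polynomial \cite{AM} in lattice variables; see also \cite{VW}. Zhao and Zhang \cite{ZhZ} added solutions of Q3($\delta$) on an exponential background. These works construct families of special solutions. To our knowledge it has not been determined which solutions the families reach.

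For a linear equation the answer is classical. Heilbronn \cite{Hei} showed that a discrete harmonic function on a finite square agrees there with a discrete harmonic polynomial. In this paper we prove a nonlinear counterpart, with an exact count. Take a regular solution on a rectangle with side lengths $n_0,m_0$ and put $M=n_0+m_0$. The rational solutions that agree with it on the rectangle are counted, with multiplicity, as follows:
\[
\begin{array}{l|cccc}
&\text{H1}&\text{lpmKdV}&\text{Q1}(\delta),\ \text{Q2},\ \text{H3}(\delta)&\text{H2 with a companion}\\ \hline
\text{order }N&\le M&M&M-1&\le M+1\\
\text{number}&2^M&2^M&2^M&2^{M+1}
\end{array}
\]
The count holds for every regular solution. For generic solutions all these interpolants are distinct and no lower order suffices. The proof follows the map
\[
\text{regular solution}\ \longrightarrow\ \text{a polynomial congruence}\ \longrightarrow\ \text{quadrics}\ \longleftrightarrow\ \text{interpolants},
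\]
and its main point is that regularity excludes all degenerate intersection points of the quadrics.

Moreover, real data have real interpolants, and data in $\mathbb Q$ have interpolants with parameters in $\mathbb Q$. We also obtain a converse to the positivity theorem of \cite{ZZ}: the positive rational solutions found there parametrize bijectively all positive solutions of the lpmKdV equation on a rectangle.

Section~\ref{s2} collects the equations, their rational solutions and some Pad\'e polynomials. In Section~\ref{s3} we set up the quadrics and count their common zeros. Sections~\ref{s4} and~\ref{s5} identify these zeros with rational solutions. Section~\ref{s6} treats real and positive interpolants, and Section~\ref{s7} contains conclusions. Two proofs are placed in appendices.

\section{Preliminary}\label{s2}

\subsection{Equations and rational solutions}

With $\wt u=u_{n+1,m}$ and $\wh u=u_{n,m+1}$, the equations are
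\begin{align*}
\text{H1:}\quad&(\wt u-\wh u)(\wth u-u)=q-p,\\
\text{H2:}\quad&(\wt v-\wh v)(v-\wth v)+(q-p)(v+\wt v+\wh v+\wth v)+q^2-p^2=0,\\
\text{lpmKdV:}\quad&a(V\wt V-\wh V\wth V)-b(V\wh V-\wt V\wth V)=0,\\
\text{H3}(\delta)\text{:}\quad&a(Z\wt Z+\wh Z\wth Z)-b(Z\wh Z+\wt Z\wth Z)+2\delta(a^2-b^2)=0,\\
\text{Q1}(\delta)\text{:}\quad&p(u-\wh u)(\wt u-\wth u)-q(u-\wt u)(\wh u-\wth u)+\delta^2pq(p-q)=0,\\
\text{Q2:}\quad&p(w-\wh w)(\wt w-\wth w)-q(w-\wt w)(\wh w-\wth w)\\
&\qquad+pq(p-q)(w+\wt w+\wh w+\wth w-p^2+pq-q^2)=0.
\end{align*}
Here $ab(a^2-b^2)\ne0$ and $\delta\in\mathbb C$ is arbitrary. We take $(p,q)=(-a^{-2},-b^{-2})$ for H1 and H2, and $(p,q)=(a^2,b^2)$ for Q1 and Q2. The results for Q1($\delta$) carry over to A1($\delta$) by $u\mapsto(-1)^{n+m}u$. Each formula written for the $n$-direction has an $m$-counterpart with $(b,q)$ in place of $(a,p)$.

For odd $j$ put $x_j=a^jn+b^jm+\gamma_j$, and define
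\[
E(k)=\exp\sum_{j=1,3,\dots}\frac{x_jk^j}{j}=\sum_{j\ge0}h_jk^j,\qquad f_N=\det(h_{2i-j})_{i,j=1}^N,\qquad f_0=f_{-1}=1,
\]
with $h_j=0$ for $j<0$. Let $f_N^\circ$ be the same determinant with last row $(h_{2N+2-j})_j$.

We use the following facts from \cite[Section~5.3 and Appendix~C]{ZZ}. The polynomial $f_N$ is the Casoratian $\tau$ function of that paper. It depends on $x_1,\dots,x_{2N-1}$ and has weight $N(N+1)/2$ if $x_j$ has weight $j$. It contains $x_{2N-1}$ only through the term $(-1)^{N+1}x_{2N-1}f_{N-2}/(2N-1)$. Finally,
\begin{equation}\label{sup}
\wt f_{N+1}f_{N-1}-f_{N+1}\wt f_{N-1}=af_N\wt f_N .
\end{equation}

Write $\partial=\partial/\partial x_1$ and $\sigma=n+m$. The \emph{rational solutions of order $N$}, with their parameters, are
\begin{subequations}\label{rat}
\begin{alignat}{3}
&\text{H1:}&\ u&=x_{-1}-\partial\log f_N,&\quad&\gamma_{-1},\dots,\gamma_{2N-1},\label{rH1}\\
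&\text{H2:}&v&=(x_{-1}-\partial\log f_N)^2+\partial^2\log f_N,&&\gamma_{-1},\dots,\gamma_{2N-1},\label{rH2}\\
&\text{lpmKdV:}&V&=f_{N+1}/f_N,&&\gamma_1,\dots,\gamma_{2N+1},\label{rV}\\
&\text{H3:}&Z&=(-1)^{\frac{\sigma(\sigma+1)}2}\,t^{(-1)^\sigma}\,\frac{f_{N+1}+(-1)^\sigma\delta f_{N-1}}{f_N},&&t\neq0,\ \gamma_1,\dots,\gamma_{2N+1},\label{rH3}\\
&\text{Q1:}&u&=\frac{f_{N+2}+\delta^2f_{N-2}}{f_N},&&\gamma_1,\dots,\gamma_{2N+3},\label{rQ1}\\
&\text{Q2:}&w&=\frac{4\big((f_N^\circ)^2+f_{N+2}f_{N-2}\big)}{f_N^2}+\frac{f_{N+2}}{f_N},&&\gamma_1,\dots,\gamma_{2N+3}.\label{rQ2}
\end{alignat}
\end{subequations}
In the last three lines $N\ge1$. The first five are the solutions of \cite[Section~5.4]{ZZ}. We have written the auxiliary Casoratians used there as $g=\partial f_N$ and $h=(\partial+N)^2f_N$, and we have included the symmetry $Z\mapsto t^{(-1)^\sigma}Z$ of H3. That \eqref{rQ2} solves Q2 is proved in Section~\ref{s5}.

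\subsection{Regular solutions and interpolants}

Let $\Omega=\{0,\dots,n_0\}\times\{0,\dots,m_0\}$ and $M=n_0+m_0\geq1$. For Q1, Q2 and H3 we assume $M\ge2$. On a horizontal edge put
\[
H=(\wt u-u)^2-\delta^2p^2\quad\text{(Q1)},\qquad H=(\wt w-w)^2-2p^2(w+\wt w)+p^4\quad\text{(Q2)}.
\]
A solution $\Omega\to\mathbb C$ is \emph{regular} if the following hold in both lattice directions.
\begin{itemize}
\item[(R1)] No edge is singular: $H\ne0$ for Q1 and Q2, $v+\wt v+p\ne0$ for H2, $V\wt V\ne0$ for lpmKdV, and $Z\wt Z(Z\wt Z+2\delta a)\ne0$ for H3. There is no such condition for H1.
\item[(R2)] Values two steps apart on a lattice line are different. For lpmKdV the condition is $\wtt V\ne-V$ instead.
\end{itemize}
An \emph{interpolant} of a solution is a member of \eqref{rat} that has $f_N\ne0$ on $\Omega$ and agrees with the solution on $\Omega$. Interpolants are distinguished by their order and parameters.

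For a regular solution $v$ of H2, each value $u(0,0)\ne0$ determines a solution $u$ of H1 through the BT $v+\wt v+p=2u\wt u$ of \cite{Atk}. It is regular, because $2\wt u(\wtt u-u)=\wtt v-v$. We call $u$ a \emph{companion} of $v$. For H2 we always fix a companion and require \eqref{rH1} to match $u$ while \eqref{rH2} matches $v$.

\subsection{Pad\'e polynomials}

We describe the wave function by linear conditions at $k=0$, in the spirit of \cite{SW}. Put $\lambda=k^2$. For polynomials $A(k)$, $B(k)$ we write $A_j$, $B_j$ for the coefficients of $k^j$, and
\[
\Phi=(A,B)^{\rm T},\qquad \Phi^{(j)}=(A_j,B_j)^{\rm T},\qquad [A,B]=\text{the odd part of }A(-k)B(k).
\]
Let
\[
D_{n,m}=(1+ak)^n(1+bk)^m,\qquad D=D_{n_0,m_0},\qquad e=D_{n,m}\,E|_{n=m=0}.
\]
The series $e$ and $E$ differ by an even factor with constant term $1$. At each lattice point let $\cM_N$ be the space of polynomials $R$ such that $Re$, or equivalently $RE$, has no terms $k,k^3,\dots,k^{2N-1}$. It is a $\mathbb C[\lambda]$-module of codimension $N$ in $\mathbb C[k]$.

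If $A,B\in\cM_N$, we write $\Phi e=\Phi^-(\lambda)+k^{2N+1}\Phi^+(\lambda)$ and form the matrix $\Psi=(\Phi^-,\Phi^+)$. Then
\begin{equation}\label{det}
k^{2N+1}\det\Psi=e(k)e(-k)[A,B].
\end{equation}
A relation $(1+ak)\wt\Phi=L(\lambda)\Phi$ implies $\wt\Psi=L\Psi$. Adding $(2N+1)\tau$ to $\gamma_{2N+1}$ and $(2N+3)\tau'$ to $\gamma_{2N+3}$ leaves $\cM_N$ unchanged and gives
\begin{equation}\label{shift}
\Psi\mapsto\Psi\mat1{\tau+\tau'\lambda}01
\end{equation}
modulo $\lambda^2$ (modulo $\lambda$ if $N=0$).

Let $F_N(k)$ be the determinant with rows $(h_{2i-j})_{j=1}^{N+1}$, $1\le i\le N$, and last row $(1,k,\dots,k^N)$. Put $P_N=F_N/f_N$.

\begin{Lemma}\label{pade}
\begin{enumerate}
\item[(i)] $F_N\in\cM_N$ and $F_N(0)=(-1)^Nf_{N-1}$. The coefficients of $k^{2N+1}$ and $k^{2N+3}$ in $F_NE$ are $f_{N+1}$ and $f^\circ_{N+1}$. Also
\[
F_N=f_Nk^N-(\partial f_N)k^{N-1}+\tfrac12(\partial^2f_N)k^{N-2}+\cdots.
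\]
\item[(ii)] If $\cM_N$ contains polynomials of degrees $N$ and $N+1$, then $f_N\ne0$. If $f_N\neq0$, the elements of $\cM_N$ of degree at most $N+1$ form a plane. Call a basis $\Phi$ of this plane \emph{adapted} if $\deg A=N$. Then $A=A_NP_N$, $[A,B]=(-1)^NA_NB_{N+1}k^{2N+1}\ne0$, and $\Psi(0)$ is invertible.
\item[(iii)] If $k^{2N+1}$ divides $[A,B]$ and $\Phi(0)\ne0$, there are unique $\gamma_1,\dots,\gamma_{2N-1}$ for which $A,B\in\cM_N$ at the origin.
\item[(iv)] Adapted bases at neighbouring points satisfy $(1+ak)\wt\Phi=L^*\Phi$, where
\[
L^*=\mat{l_1}{l_2}{l_3+\lambda l_4}{l_5},\qquad \det L^*=h(1-a^2\lambda),\qquad h=\frac{\wt A_N\wt B_{N+1}}{A_NB_{N+1}}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The coefficient of $k^r$ in $F_NE$ is obtained by replacing the last row by $(h_{r+1-j})_j$. This and cofactor expansion give all claims but the last. Subtracting $k^{-1}$ times column $j+1$ from column $j$ gives $F_N=k^N\det(h_{2i-j}-k^{-1}h_{2i-j-1})$. The new entries are coefficients of $(1-z/k)E(z)$. An even factor with constant term $1$ in the generating series only causes row operations. Hence $F_N=k^Nf_N(x_1-k^{-1},x_3-k^{-3},\dots)$, which is Sato's formula and gives the expansion.

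(ii) The condition $f_N\ne0$ says that $\cM_N$ is complementary to the polynomials of degree less than $N$. If $\cM_N$ contains degrees $N$ and $N+1$, it contains every degree $\ge N$, and it is complementary because its codimension is $N$. The remaining claims follow from \eqref{det} and $\deg[A,B]\le2N+1$.

(iii) Say $A(0)\ne0$. Then $A\in\cM_N$ means $E(k)/E(-k)\equiv A(-k)/A(k)$ modulo $k^{2N+1}$. Both sides have odd logarithms, so this determines the $\gamma_j$. The condition on $[A,B]$ then gives $B\in\cM_N$.

(iv) The entries of $(1+ak)\wt\Phi$ lie in $\cM_N$ at the unshifted point and have degrees $N+1$ and $N+2$. So they are combinations of $A$, $B$ and $\lambda A$. Taking brackets gives the determinant.
\end{proof}

\section{Reduction to a system of quadrics}\label{s3}

In this section a regular solution of H1, H2, lpmKdV, Q1 or Q2 is fixed. H3 will be reduced to Q1.

\subsection{Lax pairs}

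Let $\Delta$ be $\wt u-u$ or $\wt w-w$. We use the Lax matrices
\begin{alignat*}{2}
&\text{H1, H2:}\ \ L=a\mat{\wt u}1{\lambda-a^{-2}-u\wt u}{-u},&\quad&\text{lpmKdV:}\ \ L=\mat{\wt V/V}a{a\lambda}{V/\wt V},\\
&\text{Q1:}\ \ L=\mat\Delta p{\delta^2p+\lambda H}\Delta,&&\text{Q2:}\ \ L=\mat{\Delta-p^2}p{2p(w+\wt w-p^2)+\lambda H}{\Delta+p^2}.
\end{alignat*}
Their determinants are $1-a^2\lambda$ in the first line and $H(1-a^2\lambda)$ in the second.

The last two matrices express the equation on a face with parameters $p$ and $r=1/\lambda$, in the form $\wt\Phi\propto L\Phi$. The values on the opposite edge of that face are
\begin{equation}\label{bar}
\overline u=u-rB/A\quad\text{(Q1)},\qquad \overline w=w+r^2-rB/A\quad\text{(Q2)},
\end{equation}
and their shifts. In all cases the two products of Lax matrices around a quadrilateral agree up to a constant factor. For the first line this is a direct check, and for the second it follows from multidimensional consistency \cite{BS,Nij}. So the product $T_{n,m}(\lambda)$ along a monotone path from $(0,0)$ to $(n,m)$ is defined up to a constant factor.

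\begin{Lemma}\label{weyl}
There is a unique $\rho\in\mathbb C[k]/(D)$ such that, for every polynomial vector $\Phi$ and every $(n,m)\in\Omega$,
\[
D_{n,m}\mid T_{n,m}\Phi\quad\Longleftrightarrow\quad B\equiv\rho A\pmod{D_{n,m}}.
\]
It depends rationally and continuously on the regular solution.
\end{Lemma}

\begin{proof}
At $k=-1/a$ the vertical matrices are invertible, so only $T_{n,0}$ matters. At this point each horizontal matrix is a product $(1,*)^{\rm T}(*,l_2)$ with $l_2\ne0$. The row of $\wt L$ times the column of $L$ equals $a(\wtt u-u)$, $(\wtt V+V)/\wt V$, $\wtt u-u$ and $\wtt w-w$ in the four cases. By (R2), the $(1,2)$ entry of $T_{n,0}$ is therefore nonzero at $k=-1/a$ for $n\geq1$.

Since $\det T_{n,0}$ vanishes there to order $n$, the vector $T_{n,0}\Phi$ vanishes to order $n$ exactly when its first entry does. This is a congruence $B\equiv\rho A$ modulo $(1+ak)^n$. Multiplication by the adjugate of $L$ shows that the congruence for $n+1$ implies the one for $n$. Thus one $\rho$ serves all $n$. The same argument applies at $k=-1/b$, and the Chinese remainder theorem combines the two.
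\end{proof}

For Q1 and Q2 we also need the matrices
\[
K=\mat01{\delta^2}0\quad\text{(Q1)},\qquad K=\mat0{1/4}w0\quad\text{(Q2)}.
\]
Write $L_0=L|_{\lambda=0}$ and $L_\lambda=\partial_\lambda L$, and let $X^\sharp$ be the traceless part of a matrix $X$. Then
\begin{subequations}\label{K}
\begin{align}
\text{Q1:}\quad&L_0K=KL_0,\qquad \tr(KL_0^{-1}L_\lambda)=\wt u-u,\label{K1}\\
\text{Q2:}\quad&\big(\wt K-(L_\lambda L_0^{-1})^\sharp\big)L_0=L_0K.\label{K2}
\end{align}
\end{subequations}
For Q1 this follows from $L_0=\Delta+pK$. For Q2 the first factor on the left is $\left(\begin{smallmatrix}-p/2&1/4\\w-p^2&p/2\end{smallmatrix}\right)$, and \eqref{K2} follows by multiplying out.

\subsection{The system and the number of its solutions}

The system $\Sigma_N$ for a polynomial vector $\Phi$ consists of
\begin{equation}\label{sys}
\deg A\le N,\qquad\deg B\le N+1,\qquad B\equiv\rho A\pmod D,\qquad[A,B]\in\mathbb C\,k^{2N+1},
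\end{equation}
together with one of the following normalizations, taken at the origin:
\begin{subequations}\label{norm}
\begin{align}
\text{H1:}\quad&B-(k-u)A=O(k^{N-1})\quad(k\to\infty),\label{nH1}\\
\text{H2:}\quad&B-(k-u+s/k)A=O(k^{N-2})\quad(k\to\infty),\qquad s=u^2-v,\label{nH2}\\
\text{lpmKdV:}\quad&A_N=B_{N+1}=(-1)^{N+1}VB_0,\\
\text{Q1:}\quad&A_NB_{N+1}=\cQ:=B_0^2-\delta^2A_0^2,\\
\text{Q2:}\quad&A_NB_{N+1}=\cQ:=B_0^2-4wA_0^2+4(A_0B_2-A_2B_0).
\end{align}
\end{subequations}
For Q1 and Q2 we assume $N\ge1$. In terms of $K$,
\begin{equation}\label{Q}
\begin{aligned}
\cQ&=-\det(\Phi^{(0)},K\Phi^{(0)})&&\text{(Q1)},\\
\cQ&=4\det(\Phi^{(0)},\Phi^{(2)})-4\det(\Phi^{(0)},K\Phi^{(0)})&&\text{(Q2)}.
\end{aligned}
\end{equation}
All conditions are homogeneous, and we count nonzero solutions up to a scalar factor.

\begin{Lemma}\label{transport}
If $\Phi$ solves $\Sigma_N$, then $\Phi_{n,m}=T_{n,m}\Phi/D_{n,m}$ is polynomial for all $(n,m)\in\Omega$. It obeys the same degree bounds and satisfies \eqref{norm} at $(n,m)$. Its bracket is a nonzero constant times $[A,B]$.
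\end{Lemma}

\begin{proof}
Polynomiality follows from Lemma~\ref{weyl}. Consider one step $(1+ak)\wt\Phi=L\Phi$. The degree bounds persist, and the bracket is multiplied by $1$ or by $H$.

For H1 and H2 put $R=B-(k-u+s/k)A$, with $s=0$ for H1. Substitution gives
\[
(k+a^{-1})\wt R=\big(\Delta^2-a^{-2}-s-\wt s+O(k^{-1})\big)A-(k+O(1))R .
\]
This proves the claim for H1. It also proves it for H2, where the companion relation gives $s+\wt s=\Delta^2-a^{-2}$.

For lpmKdV we have $\wt A_N=B_{N+1}$, $\wt B_{N+1}=A_N$ and $\wt V\wt B_0=VB_0$.

For Q1 and Q2 we have $\wt A_N\wt B_{N+1}=HA_NB_{N+1}$, so we need $\wt\cQ=H\cQ$. For Q1 this follows from \eqref{K1} and \eqref{Q}. For Q2, the coefficient of $k$ in $[A,B]$ is $\det(\Phi^{(0)},\Phi^{(1)})$, and it vanishes. Therefore
\[
\det(\wt\Phi^{(0)},\wt\Phi^{(2)})=H\det(\Phi^{(0)},\Phi^{(2)})+\det(\wt\Phi^{(0)},L_\lambda L_0^{-1}\wt\Phi^{(0)}).
\]
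By \eqref{K2}, the same extra term appears in $\det(\wt\Phi^{(0)},\wt K\wt\Phi^{(0)})$, and it cancels in \eqref{Q}.
\end{proof}

\begin{Lemma}\label{count}
Let $N=M$ for H1 and lpmKdV, $N=M+1$ for H2, and $N=M-1$ for Q1 and Q2. Then every nonzero solution of $\Sigma_N$ has $[A,B]\ne0$. Counted with intersection multiplicity, there are exactly $2^M$ solutions, or $2^{M+1}$ for H2.
\end{Lemma}

\begin{proof}
Suppose $\Phi\neq0$ and $[A,B]=0$. Then $A=0$ or $B/A$ is even, so $\Phi=G(k)\Phi'(\lambda)$ with $G$ and $\Phi'$ polynomial. Choose $(n,m)\in\Omega$ with $D_{n,m}\propto D/\gcd(D,G)$. Then $\Phi'$ satisfies the congruence modulo $D_{n,m}$. By Lemma~\ref{weyl} the even vector $T_{n,m}\Phi'$ is divisible by $D_{n,m}(k)$, and hence by $D_{n,m}(k)D_{n,m}(-k)$. So the nonzero vector $\Phi_{n,m}$ is divisible by
\[
U=G(k)D_{n,m}(-k).
\]
We have $\deg U\ge M$. Equality forces $G\mid D$, and then $U(0)\ne0$.

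Rename $\Phi_{n,m}$ as $(A,B)^{\rm T}$ and apply Lemma~\ref{transport}.
\begin{itemize}
\item For H1 and H2, if $A\ne0$ then $\deg A\ge M$, so $B/A=k-u+O(k^{-1})$. This is not even. Thus $A=0$, and then $\deg B<M$ gives $B=0$.
\item For lpmKdV, $A_NB_{N+1}=0$ gives $A_N=B_{N+1}=B_0=0$. For Q1 and Q2, $\deg A<M$ gives $A=0$, and then $B_0^2=\cQ=0$. In these cases $A=0$, $\deg B\le M$ and $B(0)=0$. Divisibility by $U$ gives $B=0$.
\end{itemize}
This contradiction proves the first claim. In particular $A_N\ne0$ for every nonzero solution.

The vector $\Phi$ has $2N+3$ coefficients, and the congruence imposes $M$ linear conditions. The normalization adds two linear conditions for H1 and lpmKdV, three for H2, and one quadric for Q1 and Q2. The bracket condition consists of $N$ quadrics. So we have $d$ quadrics in a projective space of dimension at least $d$, where $d=M$, or $d=M+1$ for H2. They have no common zero on the hyperplane $A_N=0$. Hence the dimension is exactly $d$ and the intersection is finite. B\'ezout's theorem gives $2^d$ points.
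\end{proof}

\section{Interpolation for H1, H2 and lpmKdV}\label{s4}

We start with a step common to all cases. Let $\Phi$ solve $\Sigma_N$ with $[A,B]\ne0$ and $\Phi(0)\ne0$. Choose $\gamma_1,\dots,\gamma_{2N-1}$ by Lemma~\ref{pade}(iii). Since $\Phi_{n,m}e=T_{n,m}(\lambda)\Phi E|_{n=m=0}$, the entries of $\Phi_{n,m}$ lie in $\cM_N$ at $(n,m)$. They have degrees exactly $N$ and $N+1$ by Lemma~\ref{transport}. Thus
\begin{equation}\label{adapted}
f_N\ne0\text{ on }\Omega,\text{ and every }\Phi_{n,m}\text{ is an adapted basis.}
\end{equation}
In the other direction, adapted bases on $\Omega$ with $(1+ak)\wt\Phi\propto L\Phi$ on all edges satisfy \eqref{sys} at the origin, by Lemma~\ref{weyl}.

\begin{Lemma}\label{bijH}
For every $N\geq0$, the solutions of $\Sigma_N$ with $[A,B]\ne0$ are in bijection with the interpolants of order at most $N$ for H1 and H2, and with those of order $N$ for lpmKdV.
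\end{Lemma}

\begin{proof}
\emph{H1 and H2.} Division by $k$ identifies the solutions of $\Sigma_N$ having $\Phi(0)=0$ with the solutions of $\Sigma_{N-1}$. So it suffices to match solutions having $\Phi(0)\ne0$ with interpolants of order exactly $N$.

Scale such a solution so that $A_N=1$. By \eqref{adapted}, $A=P_N$ on $\Omega$, and hence $A_{N-1}=-\partial\log f_N$. The coefficient of $k^N$ in $(k+a^{-1})\wt A=B+\wt uA$ gives
\[
\wt A_{N-1}+a^{-1}=A_{N-1}+\wt u-u .
\]
Therefore \eqref{rH1} holds on $\Omega$ for a unique $\gamma_{-1}$. Next, the odd part of $B/A$ is
\begin{equation}\label{odd}
\frac{[A,B]}{A(k)A(-k)}=k-\frac{2A_{N-2}-A_{N-1}^2}k+\cdots=k-\frac{\partial^2\log f_N}k+\cdots .
\end{equation}
So, given \eqref{nH1}, condition \eqref{nH2} is equivalent to $v=u^2+\partial^2\log f_N$. This is \eqref{rH2}.

Conversely, take an interpolant. At each vertex there is a unique adapted basis with $A=P_N$ that satisfies \eqref{nH1}. For H2 it also satisfies \eqref{nH2}, by \eqref{odd}. In Lemma~\ref{pade}(iv) the leading coefficients give $l_2=l_4=a$ and $h=1$. The next coefficients and \eqref{rH1} give $l_1=a\wt u$ and $l_5=-au$. The determinant then fixes $l_3$, so $L^*=L$. Thus $\Phi$ solves $\Sigma_N$, and $\Phi(0)\ne0$ because $\Psi(0)$ is invertible. The two constructions are mutually inverse.

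\emph{lpmKdV.} Scale so that $A_N=B_{N+1}=1$. Then $B_0=(-1)^{N+1}/V\ne0$, so \eqref{adapted} applies. By \eqref{shift} there is a unique $\gamma_{2N+1}$ for which $\Psi_{22}(0)=0$ at the origin. Since $L_0$ is upper triangular, this entry vanishes on all of $\Omega$. Now $\det\Psi(0)=(-1)^N$ gives $\Psi_{12}(0)=V$. Lemma~\ref{pade}(i) gives $\Psi_{12}(0)=f_{N+1}/f_N$, so \eqref{rV} holds.

Conversely, for an interpolant take $\Phi=(P_N,P_{N+1})^{\rm T}$. Then
\[
\Psi(0)=\mat*V{(-1)^{N+1}/V}0 .
\]
The relation $\wt\Psi(0)=L^*(0)\Psi(0)$ and $l_2=l_4=a$ give $L^*=L$. Again the constructions are mutually inverse.
\end{proof}

We give each interpolant the multiplicity of the corresponding solution of $\Sigma_N$. Lemmas~\ref{count} and~\ref{bijH} yield the following.

\begin{Theorem}\label{thmH}
Counted with multiplicity, a regular solution on $\Omega$ has exactly $2^M$ interpolants of order at most $M$ for H1, and exactly $2^M$ of order $M$ for lpmKdV. A regular solution of H2 with any chosen companion has exactly $2^{M+1}$ interpolants of order at most $M+1$.
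\end{Theorem}

\begin{Remark}
For H1, and for nowhere vanishing solutions of lpmKdV, regularity is also necessary for an interpolant to exist. The proof that $L^*=L$ did not use (R2). If (R2) fails, then $\wt LL=(1-a^2\lambda)X$ with $X$ polynomial of nonzero constant determinant. Then $(1+ak)\wtt\Phi=(1-ak)X\Phi$ forces $\Phi(-1/a)=0$, contrary to Lemma~\ref{pade}(ii).
\end{Remark}

\section{Interpolation for Q1, Q2 and H3}\label{s5}

\subsection{Q1 and Q2}

Let $N\ge1$ and $\varepsilon=(-1)^{N+1}$. Where $f_N\ne0$, put $\Theta=(\Psi^{-1}\Psi_\lambda)^\sharp|_{\lambda=0}$. This matrix does not depend on the basis of the plane in Lemma~\ref{pade}(ii), nor on an even factor in $e$.

\begin{Lemma}\label{theta}
$\displaystyle\Theta=\frac1{f_N}\mat{-f_N^\circ}{\varepsilon f_{N+2}}{\varepsilon f_{N-2}}{f_N^\circ}$.
\end{Lemma}

\begin{proof}
Use the series $E$ and the pair $(\lambda F_{N-1},F_{N+1})$. By Lemma~\ref{pade}(i),
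\[
\Psi=\mat{\varepsilon\lambda f_{N-2}}{f_N+\lambda f_N^\circ}{\varepsilon f_N+\lambda c}{\lambda f_{N+2}}+O(\lambda^2)
\]
for some $c$. In particular the pair is a basis. Since $E(k)E(-k)=1$, the determinant of $\Psi$ is independent of $\lambda$ by \eqref{det}. This gives $\varepsilon c=-f_N^\circ$, and the formula follows.
\end{proof}

\begin{Lemma}\label{bijQ}
For Q1 and Q2 and every $N\ge1$, the solutions of $\Sigma_N$ with $[A,B]\ne0$ are in bijection with the interpolants of order $N$. Moreover, \eqref{rQ2} solves Q2.
\end{Lemma}

\begin{proof}
\emph{From $\Sigma_N$ to an interpolant.} We have $\cQ=A_NB_{N+1}\ne0$, so $\Phi(0)\ne0$ and \eqref{adapted} applies. Put
\[
\Lambda=\Psi(0)^{-1}K\Psi(0).
\]
From $\wt\Psi\propto L\Psi$ we get $\wt\Theta-\Theta=\Psi(0)^{-1}(L_0^{-1}L_\lambda)^\sharp\Psi(0)$. Hence \eqref{K} is equivalent to the statement that
\begin{equation}\label{const}
\Lambda\text{ and }u-\tr(\Lambda\Theta)\text{ are constant (Q1)},\qquad\Theta-\Lambda\text{ is constant (Q2)}.
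\end{equation}
We also have
\[
\Lambda_{21}=\frac{\det(\Phi^{(0)},K\Phi^{(0)})}{\det\Psi(0)},\qquad\Theta_{21}=\frac{\det(\Phi^{(0)},\Phi^{(2)})}{\det\Psi(0)},\qquad\det\Psi(0)=-\varepsilon A_NB_{N+1}.
\]
By \eqref{Q}, the normalization is therefore equivalent to
\begin{equation}\label{ll}
\Lambda_{21}=\varepsilon\quad\text{(Q1)},\qquad(\Theta-\Lambda)_{21}=-\varepsilon/4\quad\text{(Q2)}.
\end{equation}

The change \eqref{shift} conjugates $\Lambda$ and $\Theta$ by an upper unitriangular matrix and then adds $\tau'$ to $\Theta_{12}$. By \eqref{ll}, a unique $\tau$ removes the diagonal of $\Lambda$ (Q1) or of $\Theta-\Lambda$ (Q2). A unique $\tau'$ then makes $u-\tr(\Lambda\Theta)$ (Q1) or $(\Theta-\Lambda)_{12}$ (Q2) vanish. Using $\det\Lambda=\det K$, we conclude that for unique $\gamma_{2N+1}$ and $\gamma_{2N+3}$, on all of $\Omega$,
\begin{equation}\label{Lam}
\begin{aligned}
\text{Q1:}\quad&\Lambda=\varepsilon\mat0{\delta^2}10,&u&=\tr(\Lambda\Theta),\\
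\text{Q2:}\quad&\Lambda=\Theta+\frac\varepsilon4\mat0010,&w&=-4\det\Lambda .
\end{aligned}
\end{equation}
By Lemma~\ref{theta}, these are \eqref{rQ1} and \eqref{rQ2}.

\emph{From an interpolant to $\Sigma_N$.} Let the $\gamma_j$ be given, and define $\Lambda$ and $u$ or $w$ by \eqref{Lam} wherever $f_N\ne0$. Take an adapted basis with monic entries, and put $C=\Psi(0)\Lambda\Psi(0)^{-1}$ and $F=C_{12}/K_{12}$. The matrix $C$ is traceless and $\det C=\det K$. If $F\ne0$, a unique change $B\mapsto FB+cA$ therefore turns $C$ into $K$.

The first row of $\Psi(0)$ is $(r_1,r_2)=(-\varepsilon f_{N-1},f_{N+1})/f_N$, and
\[
C_{12}=-\varepsilon\,(r_1,r_2)\,\Lambda\,(-r_2,r_1)^{\rm T}.
\]
So $F$ is a polynomial in the $x_j$ divided by a power of $f_N$. It is not identically zero. Indeed, it contains a nonzero multiple of $r_2^2$, which has weight $2N+2$, while the other terms have weight $-2N$ (Q1) or $3$ (Q2).

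Suppose $F\wt F\ne0$ and use the changed bases at both ends of the edge. Scale $\wt\Phi$ so that $l_2=p$ in Lemma~\ref{pade}(iv). Then $l_4=h$. Since \eqref{const} holds, $L^*$ satisfies \eqref{K}. For Q1 this gives $L^*(0)=l_1+pK$ and $l_1=\Delta$. For Q2, three entries of \eqref{K2} read
\[
l_5=l_1+2p^2,\qquad l_3=4pw+2pl_1,\qquad l_1+l_5=2\Delta .
\]
In both cases it follows that $h=H$ and $L^*=L$. Leading coefficients in $(1+ak)\wt\Phi=L\Phi$ now give
\[
H=pF\wt F .
\]
By continuity in the $\gamma_j$, this identity holds whenever $f_N\wt f_N\ne0$.

For an interpolant of a regular solution we have $H\ne0$ on all edges, so $F\ne0$ on $\Omega$. The changed bases thus exist everywhere and give a solution of \eqref{sys}. It is normalized by \eqref{ll}. The two constructions are mutually inverse.

\emph{The equation Q2.} For generic $\gamma_j$ the Lax relations hold in both directions, by the argument above. At $k=-1/b$ the $m$-relation gives $(\wh w-w-q^2)A+qB=0$, and $A\neq0$ there because $\Phi(-1/b)\ne0$. Thus $\overline w=\wh w$ in \eqref{bar}, with $r=q$. The $n$-relation at the same $k$ is then Q2.
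\end{proof}

\subsection{H3 and a sum-up}

For a regular solution $Z$ of H3($\delta$), define $u$ on $\Omega$ by $u(0,0)=0$ and
\begin{equation}\label{BT}
\wt u-u=(-1)^{\sigma+1}(aZ\wt Z+\delta a^2).
\end{equation}
This is the BT between H3($\delta$) and A1($\delta$), so $u$ is well defined and solves Q1($\delta$) \cite{Atk,ZZ}. It is regular, because
\[
H=a^2Z\wt Z(Z\wt Z+2\delta a),\qquad \wtt u-u=(-1)^\sigma a\wt Z(\wtt Z-Z).
\]
By \eqref{sup}, the rational solutions \eqref{rH3} and \eqref{rQ1} also satisfy \eqref{BT}.

If \eqref{rH3} interpolates $Z$, then \eqref{rQ1} differs from $u$ by a constant, which a unique $\gamma_{2N+3}$ removes. If \eqref{rQ1} interpolates $u$, then \eqref{rH3} has the same nonzero edge products as $Z$, and it equals $Z$ for a unique $t$. So the interpolants of $Z$ and of $u$ are in bijection, and we transfer multiplicities along it. With Lemmas~\ref{count} and~\ref{bijQ} we obtain the following.

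\begin{Theorem}\label{thmQ}
Let $M\geq2$. Every regular solution of Q1($\delta$), Q2 or H3($\delta$) on $\Omega$ has exactly $2^M$ interpolants of order $M-1$, counted with multiplicity.
\end{Theorem}

By Cauchy data we mean the $M+1$ values on the bottom row and right column of $\Omega$, together with $u(0,0)$ for H2. The next theorem shows that the orders and numbers above are sharp.

\begin{Theorem}\label{generic}
Generic Cauchy data determine a regular solution. For such a solution all multiplicities in Theorems~\ref{thmH} and~\ref{thmQ} equal $1$, and there is no interpolant of order below $M$ (H1, lpmKdV), $M+1$ (H2) or $M-1$ (Q1, Q2, H3).
\end{Theorem}

The proof is in Appendix~\ref{appA}.

\section{Real and positive interpolants}\label{s6}

\subsection{An explicit interpolant}

The $2^M$ interpolants are in general algebraic over the data. At a higher order, one interpolant can be found by linear algebra.

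\begin{Theorem}\label{field}
Let $\mathbb F$ be a subfield of $\mathbb C$ containing $a$, $b$, $\delta$ and the values of a regular solution on $\Omega$. Then there is an interpolant with all parameters in $\mathbb F$, of order at most $2M$. For H2 the bound is $2M+1$, with a suitable companion.
\end{Theorem}

\begin{proof}
The map $\mathbb F[\lambda]\to\mathbb F[k]/(D)$ has kernel generated by $D(k)D(-k)$, so it is onto by counting dimensions. Hence a polynomial $S(\lambda)$ of degree at most $M$ can be given any class modulo $D$. In addition we can prescribe either $S(0)$ or the coefficient $S_M$ of $\lambda^M$. Take
\[
N=2M,\qquad A=k^N,\qquad B=k^{N+1}+S(\lambda),\qquad S\equiv k^N(\rho-k)\pmod D.
\]
Then $[A,B]=k^{2N+1}$ and \eqref{sys} holds. The normalization is satisfied by $S_M=-u(0,0)$ for H1, by $S(0)=-1/V(0,0)$ for lpmKdV, and by $S(0)=1$ for Q1 and Q2.

For H2 choose $u(0,0)\ne0$ and $c\notin\{1/a,1/b\}$ in $\mathbb F$ with $u(0,0)^2-c^2=v(0,0)$. There are infinitely many such pairs. Take
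\[
N=2M+1,\qquad A=k^{2M}(k+c),\qquad B=k^{2M+2}+(k+c)S(\lambda).
\]
As $k+c$ is invertible modulo $D$, we can choose $S$ with $B\equiv\rho A$ and $S_M=c-u(0,0)$. Then $[A,B]=-k^{2N+1}$ and $B/A=k-u(0,0)+c^2/k+O(k^{-2})$, as required.

Lemmas~\ref{bijH} and~\ref{bijQ} produce the parameters from $\Phi$ by field operations. So does the passage from Q1 to H3.
\end{proof}

For example, for the lpmKdV equation the condition $B\in\cM_{N+1}$ gives all the parameters at once:
\[
\sum_{j=1,3,\dots,2N+1}\frac{\gamma_jk^j}j\equiv-\frac{k^{N+1}}{S(k^2)}\pmod{k^{2N+3}},\qquad N=2M.
\]

\subsection{Positive solutions of the lpmKdV equation}

Let $a,b>0$. If the $\gamma_j$ are real and $f_1,\dots,f_{N+1}$ are positive at the origin, then by \eqref{sup} they are positive for all $n,m\ge0$. This is the positivity result of \cite[Appendix~C]{ZZ}. We call the corresponding solutions \eqref{rV} the \emph{positive family} of order $N$.

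\begin{Theorem}\label{positive}
Let $a,b>0$ and $a\neq b$. Every positive solution of the lpmKdV equation on $\Omega$ has exactly one interpolant in the positive family of order $M$. In particular, it extends to a rational solution that is positive on the whole quadrant $n,m\ge0$.
\end{Theorem}

The proof is in Appendix~\ref{appB}. For a single horizontal edge, the equation for $\gamma_1$ is
\[
a\gamma_1^2+(a^2+V-\wt V)\gamma_1-a\wt V=0 .
\]
It has two roots, and exactly one of them is positive.

\section{Conclusions}\label{s7}

We have shown that the rational solutions attached to $f_N$ reproduce every regular solution of the lpmKdV equation, H1, H2, H3($\delta$), A1($\delta$), Q1($\delta$) and Q2 on any rectangle. Consequently, a polynomial relation among finitely many lattice values that holds for all these rational solutions holds for all regular solutions.

We add two comparisons with earlier work. First, the Q2 solutions of \cite[Section~5.5]{ZZ} contain a term that is defined only by a difference equation. Interpolation needs a closed formula, and \eqref{rQ2} serves this purpose. For $N=1$ it reads $w=x_1^4/5+4x_5/(5x_1)+f_3/x_1$. This is the last example of \cite[Section~3.4]{ZZ} at $\delta=2$, after a shift of the $\gamma_j$. We have not compared the two families for higher $N$.

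Second, in the positive case $\Sigma_N$ is an interpolation problem for a positive real function of bounded degree with prescribed spectral zeros. Existence and uniqueness for problems of this kind are known in control theory \cite{BGL,Geo}, and Theorem~\ref{positive} is a lattice relative of those results. Our normalization is different, so we prove it directly.

The equations Q3, A2 and Q4 are not covered here. It is natural to ask whether the solutions of Q3($\delta$) in \cite{ZhZ} have the same interpolation property. We also do not know the least order that suffices for all real data.

\appendix

\section{Proof of Theorem~\ref{generic}}\label{appA}

Each inequality in (R1) and (R2) involves only values on one monotone path from $(0,0)$ to $(n_0,m_0)$. The values on two such paths are birationally related by the equation. Hence generic Cauchy data give a regular solution. A family \eqref{rat} of lower order has fewer parameters than there are Cauchy data, so it misses generic data. In particular, for generic data all solutions of $\Sigma_N$ have $\Phi(0)\ne0$. It remains to treat the multiplicities, and H3 reduces to Q1 by \eqref{BT}.

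Let $X$ be the set of projective classes of vectors $\Phi$ that obey the degree bounds, have $\Phi(0)\ne0$, and have $[A,B]$ equal to a nonzero multiple of $k^{2N+1}$. On $X$ the polynomials $A$ and $B$ are coprime. The differential of the bracket sends $(\dot A,\dot B)$ to the odd part of $A(-k)\dot B(k)-\dot A(k)B(-k)$. By Sylvester's theorem this expression takes every polynomial value of degree at most $2N+1$. So the $N$ equations of $X$ have independent differentials. Note that $X$ is stable under $B\mapsto tB+cA$ with $t\ne0$.

For H1, H2 and lpmKdV, the equation $A_N=B_{N+1}$ is transversal to this action and cuts out a smooth variety $X'$. The rest of the normalization prescribes the values of regular functions on $X'$, namely $u$, $(u,s)$ and $1/V$ respectively.

For Q1 and Q2, fix the value at the origin, nonzero in the case of Q2. The normalization reads $\nu=B_0^2-\theta A_0^2$, where
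\[
(\nu,\theta)=(A_NB_{N+1},\ \delta^2)\quad\text{or}\quad\big(A_NB_{N+1}-4(A_0B_2-A_2B_0),\ 4w\big).
\]
Under the action it becomes $t\nu=(tB_0+cA_0)^2-\theta A_0^2$. Both derivatives at $(t,c)=(1,0)$ vanish only if $A_0B_0=0$ and $\nu=2B_0^2$. This forces $B_0=\nu=\theta=0$, which is impossible. So the normalization cuts out a smooth variety $X'$ here too.

Every solution of $\Sigma_N$ has $A$ coprime to $D$, since otherwise $A$ and $B$ would share a nonzero root. Thus the scheme defined by $\Sigma_N$ is a fibre of a morphism on an open subset of $X'$. This morphism records $B/A$ modulo $D$, together with the prescribed functions in the first three cases. By generic smoothness its generic fibre is reduced.

Finally, the values at the origin and $\rho$ determine $\Sigma_N$, hence the interpolants, and hence the solution. So the rational map from Cauchy data to these quantities is generically injective. Its source and target have equal dimension, so it is dominant. Generic data therefore give a reduced fibre. \qed

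\section{Proof of Theorem~\ref{positive}}\label{appB}

Let $N=M$, and evaluate all $f_j$ and $P_j$ at the origin. By the dependence of $f_j$ on $\gamma_{2j-1}$, the numbers $f_1,\dots,f_{N+1}$ are free positive coordinates on the positive family (cf.\ \cite{VW}). So are
\[
d_j=\frac{f_j^2}{f_{j-1}f_{j+1}},\qquad0\le j\le N .
\]
Positive solutions on $\Omega$ are regular. They correspond to arbitrary positive Cauchy data, because the equation can be written as $\wh V=\wt V(aV+b\wth V)/(bV+a\wth V)$. Restriction to $\Omega$ is thus a continuous map $\mathbb R_{>0}^{N+1}\to\mathbb R_{>0}^{N+1}$. We show that it is injective and has closed image. By invariance of domain and connectedness it is then bijective.

Put $\pi_j(k)=(-1)^jP_j(-k)$. The polynomial $P_{j+1}-\lambda P_{j-1}$ lies in $\cM_j$ and has degree at most $j$, so it is a multiple of $P_j$. Evaluation at $k=0$ gives
\begin{equation}\label{rec}
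\pi_{j+1}=\lambda\pi_{j-1}+d_j\pi_j,\qquad\pi_0=1,\quad\pi_1=k+d_0,\qquad\pi_{N+1}(0)=d_0\cdots d_N=\frac1{V(0,0)}.
\end{equation}
The ratios $R_j=\pi_{j+1}/(k\pi_j)$ satisfy $R_0=1+d_0/k$ and $R_j=d_j/k+1/R_{j-1}$. They therefore have positive real part when $\operatorname{Re}k\ge0$ and $k\ne0$. As $\pi_j(0)>0$, no $\pi_j$ vanishes in the closed right half-plane.

\emph{Injectivity.} Let primes mark a second interpolant of the same solution. Put
\[
G=\frac{\pi_N}{\pi_{N+1}}-\frac{\pi'_N}{\pi'_{N+1}},\qquad\Pi=\pi_{N+1}(k)\pi_{N+1}(-k),\qquad U=\frac{\Pi-\Pi'}{k^2}.
\]
By \eqref{rec}, $U$ is a real even polynomial of degree at most $2N-2$. Both interpolants satisfy the same congruence in \eqref{sys}, so $G/D(-k)$ is holomorphic in the closed right half-plane. So is
\[
I=\frac{kGU}{D(k)D(-k)},
\]
and $I=O(k^{-3})$ at infinity. Hence the integral of $I$ over the imaginary axis vanishes.

Only the even part of $I$ contributes to this integral. By Lemma~\ref{pade}(ii), the odd part of $\pi_N/\pi_{N+1}$ is $\pm k^{2N+1}/\Pi$, with a sign depending only on $N$. So the even part of $I$ is
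\[
\mp\frac{k^{2N+4}\,U^2}{\Pi\,\Pi'\,D(k)D(-k)},
\]
which does not change sign on the imaginary axis. Therefore $U=0$. The monic polynomials $\pi_{N+1}$ and $\pi'_{N+1}$ have all their zeros in the left half-plane, so they coincide. Since $P_{N+1}(0)\neq0$, the polynomial $P_{N+1}$ determines $\gamma_1,\dots,\gamma_{2N+1}$, as in Lemma~\ref{pade}(iii).

\emph{Closed image.} Suppose that restrictions of members of the positive family converge to a positive solution. Along a subsequence, the vectors $(P_N,P_{N+1})^{\rm T}$ converge projectively to a solution of the limiting system $\Sigma_N$. The limit has $A_N=B_{N+1}\ne0$ by Lemma~\ref{count}, so the monic polynomials themselves converge.

By \eqref{rec}, the subleading coefficients of $\pi_N$ and $\pi_{N+1}$ add up to $d_0+\dots+d_N$. This sum therefore stays bounded, while the product $d_0\cdots d_N$ has a positive limit. So a subsequence of $(d_0,\dots,d_N)$ converges in $\mathbb R_{>0}^{N+1}$, and its limit gives the required interpolant. \qed

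\begin{thebibliography}{99}\small
\bibitem{AM} Adler M., Moser J., On a class of polynomials connected with the Korteweg--de Vries equation, \emph{Comm. Math. Phys.} \textbf{61} (1978), 1--30.
\bibitem{ABS} Adler V.E., Bobenko A.I., Suris Yu.B., Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} \textbf{233} (2003), 513--543.
\bibitem{Atk} Atkinson J., B\"acklund transformations for integrable lattice equations, \emph{J. Phys. A} \textbf{41} (2008), 135202.
\bibitem{AN} Atkinson J., Nijhoff F.W., A constructive approach to the soliton solutions of integrable quadrilateral lattice equations, \emph{Comm. Math. Phys.} \textbf{299} (2010), 283--304.
\bibitem{BS} Bobenko A.I., Suris Yu.B., Integrable systems on quad-graphs, \emph{Int. Math. Res. Not.} \textbf{2002} (2002), 573--611.
\bibitem{BGL} Byrnes C.I., Georgiou T.T., Lindquist A., A generalized entropy criterion for Nevanlinna--Pick interpolation with degree constraint, \emph{IEEE Trans. Automat. Control} \textbf{46} (2001), 822--839.
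\bibitem{FZS} Feng W., Zhao S.-L., Shi Y., Rational solutions for lattice potential KdV equation and two semi-discrete lattice potential KdV equations, \emph{Z. Naturforsch. A} \textbf{71} (2016), 121--128.
\bibitem{Geo} Georgiou T.T., The interpolation problem with a degree constraint, \emph{IEEE Trans. Automat. Control} \textbf{44} (1999), 631--635.
\bibitem{Hei} Heilbronn H.A., On discrete harmonic functions, \emph{Proc. Cambridge Philos. Soc.} \textbf{45} (1949), 194--206.
\bibitem{HJN} Hietarinta J., Joshi N., Nijhoff F.W., \emph{Discrete systems and integrability}, Cambridge University Press, 2016.
\bibitem{HZ} Hietarinta J., Zhang D.-J., Soliton solutions for ABS lattice equations. II. Casoratians and bilinearization, \emph{J. Phys. A} \textbf{42} (2009), 404006.
\bibitem{Nij} Nijhoff F.W., Lax pair for the Adler (lattice Krichever--Novikov) system, \emph{Phys. Lett. A} \textbf{297} (2002), 49--58.
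\bibitem{NAH} Nijhoff F.W., Atkinson J., Hietarinta J., Soliton solutions for ABS lattice equations. I. Cauchy matrix approach, \emph{J. Phys. A} \textbf{42} (2009), 404005.
\bibitem{SW} Segal G., Wilson G., Loop groups and equations of KdV type, \emph{Publ. Math. IH\'ES} \textbf{61} (1985), 5--65.
\bibitem{SZ} Shi Y., Zhang D.-J., Rational solutions of the H3 and Q1 models in the ABS lattice list, \emph{SIGMA} \textbf{7} (2011), 046.
\bibitem{VW} Veselov A.P., Willox R., Burchnall--Chaundy polynomials and the Laurent phenomenon, \emph{J. Phys. A} \textbf{48} (2015), 205201, arXiv:1407.7394.
\bibitem{ZZ} Zhang D., Zhang D.-J., Rational solutions to the ABS list: transformation approach, \emph{SIGMA} \textbf{13} (2017), 078, arXiv:1702.01266.
\bibitem{ZhZ} Zhao S.-L., Zhang D.-J., Rational solutions to the ABS list: degenerating approach, arXiv:1703.05669.
\end{thebibliography}

\end{document}
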